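\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\RP}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\overline{n}}
\newcommand{\ppn}{\RP_{\n}}
\newcommand{\spn}{S_{\n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Motion planning by counting roots]{Motion planning in projective
product spaces by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, projective product spaces, motion planners.}
\subjclass[2020]{55M30, 68T40.}

\begin{document}

\begin{abstract}
We give a one-page proof, from the definitions, of the upper bound of
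Gonz\'alez, Grant, Torres-Giese, and Xicot\'encatl for the topological
complexity of a projective product space. Two points of a sphere are joined
by a path given by one formula with a real parameter. The formula can fail
only at the roots of a linear or quadratic equation in the parameter, so the
pigeonhole principle handles all the spheres at once. A second count gives the
sharper bound of Fi\c{s}ekci and Vandembroucq.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}\label{intro}

Gonz\'alez, Grant, Torres-Giese, and Xicot\'encatl proved
in~\cite[Theorem~3.8]{GGTX} that the topological complexity of Davis'
projective product space $\ppn=(S^{n_1}\times\cdots\times S^{n_r})/\Z_2$
satisfies
\begin{equation}\label{bound}
\TC(\ppn)<(\TC(\RP^{n_1})+1)(r+k),
\end{equation}
where $k$ counts the even numbers among $n_2,\ldots,n_r$. Since the right side
depends on $n_2,\ldots,n_r$ only through their parities, $\TC(\ppn)$ can lie
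far below the dimension of $\ppn$. Their proof combines a computation of the
equivariant topological complexity of spheres, an equivariant product
inequality, and the bound of Colman and Grant~\cite{CG} for Borel
constructions. Fi\c{s}ekci and Vandembroucq~\cite[Theorem~1.3]{FV} later
sharpened~(\ref{bound}) to an additive estimate. They use the description of
$\TC(\RP^{n_1})$ by non-singular maps~\cite{FTY}, define rules case by case on
a multi-indexed stratification, and conclude with Farber's characterization of
$\TC$ by filtrations. Additive estimates for more general fibre bundles appear
in~\cite{Dr,DS,ADS}.

This note proves~(\ref{bound}), stated below as Theorem~\ref{main}, using only
path lifting in a double cover and the fact that a non-zero polynomial of
degree $d$ has at most $d$ roots. The same formula is applied on every sphere
with the same value of a parameter, so no product inequality or stratification
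is needed, and all domains are open from the start. The sharper estimate
(Theorem~\ref{additive}) takes one more short lemma.

Neither estimate is new. Our contribution is the proof, and specifically the
family of paths in Lemma~\ref{roots}, which we have not seen elsewhere. The
linear term of that family is the usual vector field for motion planning on
spheres, also used in~\cite{FV}. Letting a path in the base select the
representatives in the fibre, as in Proposition~\ref{lift}, is the mechanism
of~\cite{CG} and~\cite{Dr}. Covers in which every point misses only a few
members go back to Ostrand~\cite{Os}. They were applied to the
Lusternik-Schnirelmann category in, for instance,~\cite{OS}, and to $\TC$ by
Dranishnikov~\cite{Dr}.

\medskip
Our notation is as follows. A \emph{rule} on an open set $W\subset X\times X$
is a continuous map $W\to X^{[0,1]}$ sending each pair $(a,b)$ to a path from
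$a$ to $b$. Farber's topological complexity~\cite{Fa}, in its reduced form, is
the least $m$ such that $m+1$ open sets with rules cover $X\times X$.

Fix positive integers $n_1\leq\cdots\leq n_r$, and put $\n=(n_1,\ldots,n_r)$,
$|\n|=\sum n_i$, and $\spn=S^{n_1}\times\cdots\times S^{n_r}$. The manifold
$\ppn$ of~\cite{Da} is obtained from $\spn$ by identifying
$x=(x_1,\ldots,x_r)$ with $-x$. Classes are written in brackets, $\RP^{n}$ is
real projective space, and $p\colon\ppn\to\RP^{n_1}$ is the map
$[x]\mapsto[x_1]$. We set $d(n)=1$ for odd $n$ and $d(n)=2$ for even $n$. Then
\begin{equation}\label{sum}
d(n_2)+\cdots+d(n_r)=r+k-1.
\end{equation}
Finally, $t$ stands for $\TC(\RP^{n_1})$, and $U_0,\ldots,U_t$ is a fixed
cover of $\RP^{n_1}\times\RP^{n_1}$ by open sets with rules.

\section{Topological complexity}\label{statements}

The two theorems of this section are proved in Section~\ref{planning}.

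\begin{theorem}[{\cite[Theorem~3.8]{GGTX}}]\label{main}
For every $\n$, $\;\TC(\ppn)<(\TC(\RP^{n_1})+1)(r+k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{FV}}]\label{additive}
For every $\n$, $\;\TC(\ppn)\leq\TC(\RP^{n_1})+r+k-1$.
\end{theorem}

The second theorem improves the first by $t(r+k-1)$. It also implies the other
general upper bound of~\cite{GGTX}, namely $\TC(\ppn)\leq2|\n|-n_1+1$ for
$r>1$, which is obtained there from a study of the fibres of generic smooth
maps.

\begin{corollary}\label{dimension}
If $r>1$, then $\TC(\RP^{n_1})\leq\TC(\ppn)\leq|\n|+n_1\leq2|\n|-n_1$.
\end{corollary}

\begin{proof}
The map $p$ has the section $[a]\mapsto[a,\ldots,a]$, and $\TC$ does not
increase on passing to a retract. This gives the first inequality, as
in~\cite{GGTX}. The second follows from Theorem~\ref{additive},
from~(\ref{sum}) and $d(n)\leq n$, and from the dimension bound $t\leq2n_1$
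of~\cite{Fa}. The third holds because $|\n|\geq2n_1$.
\end{proof}

\section{Equivariant motion planning}\label{planning}

\subsection{Spheres}
For $a=(a_0,\ldots,a_n)\in S^n$ and $s\in\R$, let
$$
v_s(a)=\begin{cases}
s\,(-a_1,a_0,\ldots,-a_n,a_{n-1}),&n\text{ odd};\\
s\,(-a_1,a_0,\ldots,-a_{n-1},a_{n-2},0)+s^2(-a_n,0,\ldots,0,a_0),
&n\text{ even}.
\end{cases}
$$
This vector is orthogonal to $a$, and $v_s(-a)=-v_s(a)$. As a function of $s$
it is a polynomial of degree at most $d(n)$. It is never constant: the
coefficient of $s$ vanishes only if $n$ is even and $a=(0,\ldots,0,\pm1)$, and
then the coefficient of $s^2$ does not vanish.

For $a,b\in S^n$, bend the segment from $a$ to $b$ in the direction $v_s(a)$:
\begin{equation}\label{path}
c_s(a,b)(u)=(1-u)\,a+u\,b+u(1-u)\,v_s(a),\qquad0\leq u\leq1.
\end{equation}
Note that $c_s(-a,-b)=-c_s(a,b)$.

\begin{definition}
The value $s$ is \emph{bad} for $(a,b)$ if one of the two paths
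$c_s(a,\pm b)$ meets the origin of $\R^{n+1}$.
\end{definition}

Badness is unaffected by a change of sign of $a$ or of $b$. For fixed $s$ it
is a closed condition on $(a,b)$, because $[0,1]$ is compact. Where $s$ is not
bad, $\gamma_s(a,b)=c_s(a,b)/|c_s(a,b)|$ is a path in $S^n$ from $a$ to $b$
that depends continuously on $(a,b)$, and $\gamma_s(-a,-b)=-\gamma_s(a,b)$.

\begin{lemma}\label{roots}
At most $d(n)$ values of $s$ are bad for a given pair $(a,b)$.
\end{lemma}

\begin{proof}
Suppose that $c_s(a,\epsilon b)(u)=0$ with $\epsilon=\pm1$. Then $0<u<1$, and
taking the inner product with $a$ gives $\epsilon\langle a,b\rangle=1-1/u<0$.
So $\epsilon$ and $u$ are determined by $a$ and $b$. Every bad $s$ therefore
solves one and the same equation
$$
v_s(a)=-\frac{a}{u}-\frac{\epsilon b}{1-u},
$$
and some coordinate of its left side is a non-constant polynomial in $s$ of
degree at most $d(n)$.
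\end{proof}

\subsection{Projective product spaces}
Let $V_s\subset\ppn\times\ppn$ be the open set of pairs $([x],[y])$ such that
$s$ is bad for none of $(x_2,y_2),\ldots,(x_r,y_r)$. By Lemma~\ref{roots}
and~(\ref{sum}),
\begin{equation}\label{count}
\text{each point lies outside $V_s$ for at most $r+k-1$ values of $s$.}
\end{equation}

\begin{proposition}\label{lift}
If an open set $U\subset\RP^{n_1}\times\RP^{n_1}$ has a rule, then so does
$V_s\cap(p\times p)^{-1}(U)$.
\end{proposition}

\begin{proof}
Given a pair in this set, choose a representative $x\in\spn$ of its first
entry. The rule on $U$ provides a path in $\RP^{n_1}$ starting at $[x_1]$.
Lift it to a path $\alpha$ in $S^{n_1}$ starting at $x_1$. Exactly one
representative $y$ of the second entry has $y_1=\alpha(1)$. Then
$$
\big[\alpha,\gamma_s(x_2,y_2),\ldots,\gamma_s(x_r,y_r)\big]
$$
is a path in $\ppn$ from $[x]$ to $[y]$. Replacing $x$ by $-x$ negates
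$\alpha$, hence $y$, hence every coordinate of the path, so the result does
not depend on the choice of $x$.

To check continuity, choose representatives $x$ and $y'$ of the two entries
continuously near a given pair. Then $\alpha$ varies continuously by the
homotopy lifting property, and so does $y=\langle\alpha(1),y'_1\rangle\,y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~(\ref{count}), the sets $V_1,\ldots,V_{r+k}$ cover $\ppn\times\ppn$. Hence
so do the $(t+1)(r+k)$ open sets
$$
V_s\cap(p\times p)^{-1}(U_j),\qquad1\leq s\leq r+k,\quad0\leq j\leq t.
$$
Each of them has a rule by Proposition~\ref{lift}.
\end{proof}

\subsection{The additive bound}
To obtain Theorem~\ref{additive} we let the domain in the base depend on $s$
as well. The next lemma is a form of Ostrand's construction (compare
with~\cite{Os,Dr}). We derive it from the familiar count of the roots of a
tropical polynomial.

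\begin{lemma}\label{base}
There are open sets $O_s\subset\RP^{n_1}\times\RP^{n_1}$ with rules, one for
each $s>0$, such that each point lies outside $O_s$ for at most $t$ values
of~$s$.
\end{lemma}

\begin{proof}
Take a partition of unity $\phi_0,\ldots,\phi_t$ subordinate to
$U_0,\ldots,U_t$. Let $O_s$ consist of the points $z$ at which the positive
number $\max_js^j\phi_j(z)$ is attained for only one $j$. Sorting the points
by this $j$ writes $O_s$ as a disjoint union of open sets, the $j$-th
contained in $U_j$. So $O_s$ is open and has a rule.

Fix $z$, and let $m(s)$ be the least index attaining the maximum. If
$z\notin O_s$, the maximum is also attained at some $j>m(s)$. In particular
$m(s)<t$. For $s'>s$ and $i<j$ we then have
$$
(s')^i\phi_i(z)\leq(s'/s)^i\,s^j\phi_j(z)<(s')^j\phi_j(z),
$$
so that $m(s')\geq j>m(s)$. Thus $m$ maps $\{s:z\notin O_s\}$ injectively into
$\{0,\ldots,t-1\}$.
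\end{proof}

\begin{proof}[Proof of Theorem~\ref{additive}]
The open sets $W_s=V_s\cap(p\times p)^{-1}(O_s)$ have rules by
Proposition~\ref{lift}. By~(\ref{count}) and Lemma~\ref{base}, each point lies
outside $W_s$ for at most $t+r+k-1$ values of $s>0$. Hence
$W_1,\ldots,W_{t+r+k}$ cover $\ppn\times\ppn$.
\end{proof}

\begin{remark}
The sign of $y$ selected in Proposition~\ref{lift} may change with $s$ in the
last proof. This costs nothing, because Lemma~\ref{roots} counts the failures
for $b$ and $-b$ together. In the language of~\cite{Dr}, that lemma bounds the
reduced strongly equivariant complexity of $S^{n_2}\times\cdots\times S^{n_r}$
by $r+k-1$, and the last proof is the corresponding instance of Dranishnikov's
argument for fibre bundles.
\end{remark}

\end{document}
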